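\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Matter waves in an arbitrary gravitational field:\\
An exact scalar index of refraction\\ without staticity or isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive-particle de Broglie waves in a static, isotropic metric are known to be governed by a scalar index of refraction. We show that the same index formula holds in every smooth metric, provided that the optical medium may move with a velocity that is only measurable. The representation is exact and serves for all masses and frequencies at once. It is global whenever spacetime has a Cauchy surface that fits in Euclidean space. For the Kerr metric we obtain an exact Gordon form, with a constant index for light and a steady flow that extends through the horizon. We also prove that the flow in a Gordon form of the Kerr metric cannot be both steady and axisymmetric.
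\end{abstract}

\section*{I. INTRODUCTION}

A static, isotropic gravitational field acts on matter waves as a transparent medium acts on light. Evans, Alsing, Giorgetti and Nandi found the index of refraction of this medium and showed that it fixes the wavelength, the phase speed and the speed of the particle.\cite{EAGN} But most gravitational fields, beginning with that of a rotating black hole, are neither static nor isotropic.

In this paper we remove both restrictions. The medium remains isotropic, but it is set in motion. The price is that the velocity field is rough, and we shall see that for a generic metric this cannot be avoided. Section II works out the optics of the medium, Sec.~III proves that the medium exists, and Sec.~IV treats the Kerr field.

\subsection*{A. The medium at rest}

We put $c_0=\hbar=1$ and write $\eta=dt^2-|d{\bf r}|^2$. Products of covectors are symmetrized. For the line element
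\begin{equation}\label{static}
ds^2=\Omega^2({\bf r})\,dt^2-\Phi^{-2}({\bf r})\,|d{\bf r}|^2 ,
\end{equation}
the index of Ref.~\cite{EAGN}, for mass $m$ and frequency $\omega$, is
\begin{equation}\label{N}
N(\omega)=n\sqrt{1-\frac{m^2\Omega^2}{\omega^2}},\qquad n=\frac1{\Phi\Omega}.
\end{equation}
The exact extensions to wider classes of metrics give up the scalar index in favor of a tensor or a direction-dependent quantity.\cite{Jacobi} Scalar indices for rotating black holes have relied on approximations or on restriction to special orbits.\cite{approx}

\subsection*{B. The medium in motion}

Let the medium have four-velocity $u$, with $\eta_{\mu\nu}u^\mu u^\nu=1$ and $u_\mu=\eta_{\mu\nu}u^\nu$. The metric that reduces to Eq.~(\ref{static}) in the local rest frame is
\begin{equation}\label{gordon}
g_{\mu\nu}=\Phi^{-2}\left[\eta_{\mu\nu}-(1-n^{-2})\,u_\mu u_\nu\right].
\end{equation}
When $\Phi=1$ this is called the Gordon form.\cite{Gordon} The Schwarzschild metric has such a form, with constant $n$.\cite{Rosquist} Liberati, Tricella and Visser asked whether the Kerr metric has one, and found two first-order approximations.\cite{LTV} To our knowledge the exact question has remained open.

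With smooth changes of coordinates, Eq.~(\ref{gordon}) is out of reach for a generic metric. The Taylor polynomial of $g$ of degree 16 at a point has $10\binom{20}{4}=48450$ coefficients. If Eq.~(\ref{gordon}) held in some smooth chart, they would be smooth functions of the coefficients of the four new coordinates, to degree 17, and of the five functions in $\Phi,n,u$, to degree 16. These number only $4\binom{21}{4}+5\binom{20}{4}=48165$. The attainable polynomials therefore form a set of measure zero. The known universal forms accordingly use a correction of rank two.\cite{Llosa}

\subsection*{C. Medium coordinates}

The count uses seventeen derivatives of the coordinates, whereas the action for a wave needs only one. We therefore admit changes of coordinates that are {\em locally bi-Lipschitz}: the map and its inverse have locally bounded difference quotients. Such maps are differentiable almost everywhere. They preserve sets of measure zero and the space $H^1_{\rm loc}$ of functions with locally square-integrable first derivatives, and they obey the chain rule and the rule for changing variables in an integral.\cite{Ziemer}

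By {\em medium coordinates} we mean a chart of this kind in which Eq.~(\ref{gordon}) holds almost everywhere. Here $\Phi>0$ and $n>1$ are smooth scalars on spacetime, and $u$ is measurable and locally bounded. The medium is {\em steady} if $\Phi,n,u$ are independent of $t$ and $\partial_t$ is a smooth Killing field. Our main result is the following.

\begin{quote}\em
Let $g$ be any smooth Lorentzian metric and let $n>1$ be any constant. The interior of every closed coordinate box with spacelike time slices has medium coordinates with this $n$ and with $\Phi=1$. If the spacetime is globally hyperbolic, with a smooth spacelike Cauchy surface diffeomorphic to an open subset of $\mathbb R^3$, then all of it is covered by one system of medium coordinates with this $n$ and a suitable $\Phi$.
\end{quote}

No symmetry, analyticity or field equation is assumed.

\section*{II. DE BROGLIE WAVES IN THE\\ MOVING MEDIUM}

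Suppose for the moment that medium coordinates have been found. We check that the optics of Ref.~\cite{EAGN} survives both the motion of the medium and its roughness.\cite{Fizeau}

\subsection*{A. The wave equation}

Define $\Omega=1/(n\Phi)$. From Eq.~(\ref{gordon}),
\begin{equation}\label{inverse}
g^{\mu\nu}=\Phi^2\left[\eta^{\mu\nu}+(n^2-1)u^\mu u^\nu\right],\qquad
\sqrt{-\det g}=\frac1{n\Phi^4}.
\end{equation}
The Klein-Gordon action is unchanged by a bi-Lipschitz change of variables. Its stationary points in $H^1_{\rm loc}$ are therefore exactly the weak solutions of
\begin{equation}\label{wave}
\partial_\mu\left\{\frac\Omega\Phi\left[\eta^{\mu\nu}+(n^2-1)u^\mu u^\nu\right]\partial_\nu\psi\right\}
+\frac\Omega\Phi\,m^2n^2\Omega^2\psi=0 .
\end{equation}
This is the wave equation of an isotropic medium moving through flat spacetime.

\subsection*{B. The index of refraction}

Take any smooth solution of $(\Box_g+m^2)\psi=0$. Away from its zeros write $\psi={\cal A}e^{-iS}$ and $k_\mu=\partial_\mu S$. The real part of the equation is $g^{\mu\nu}k_\mu k_\nu=m^2+\Box_g{\cal A}/{\cal A}$. In the rest frame of the medium the frequency is $\omega'=u^\mu k_\mu$, and the wave vector ${\bf k}'$ satisfies $\eta^{\mu\nu}k_\mu k_\nu=\omega'^2-|{\bf k}'|^2$. Equation~(\ref{inverse}) then gives
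\begin{equation}\label{exact}
|{\bf k}'|^2=n^2\left(\omega'^2-m^2\Omega^2\right)-\frac{\Box_g{\cal A}}{\Phi^2{\cal A}} .
\end{equation}
The last term is the usual diffraction correction. It is a scalar and may be evaluated in the original smooth chart, so no derivative of $u$ enters it. In the WKB limit it drops out, leaving
\begin{equation}\label{index}
|{\bf k}'|=N\omega',\qquad N=n\sqrt{1-\frac{m^2\Omega^2}{\omega'^2}} .
\end{equation}
This is Eq.~(\ref{N}), evaluated at the rest-frame frequency. It is the same for every direction of propagation.

\subsection*{C. Phase velocity, group velocity and optical action}

By Eq.~(\ref{index}), the rest-frame phase and group speeds are
\begin{equation}
v_p=\frac1N,\qquad v_g=\frac{\partial\omega'}{\partial|{\bf k}'|}=\frac N{n^2},\qquad v_pv_g=\frac1{n^2}.
\end{equation}
A classical particle of momentum $k_\mu$ moves along $g^{\mu\nu}k_\nu$, whose rest-frame components are $\Phi^2(n^2\omega',{\bf k}')$. Thus it travels in the direction of ${\bf k}'$ with speed $v_g$. If its displacement is $(dt',d{\bf r}')$ and the optical action is defined by $dA=dt'/n^2$, then $|d{\bf r}'/dA|=N$, as in the static case. These relations hold at almost every event. By Fubini's theorem they hold at almost every point of almost every trajectory in a smooth congruence.

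\subsection*{D. Approximation by smooth flows}

In a steady medium,
\begin{equation}\label{speed}
\Phi^2g_{00}=1-(1-n^{-2})\,u_0^2 ,
\end{equation}
and $g_{00}$ is the squared norm of the Killing field. So the speed $|{\bf v}|$ of the flow is continuous, and only its direction is rough. Where $g_{00}>0$, that is, where $n|{\bf v}|<1$, smooth flows reproduce the waves as closely as we please.

To see this, take a bounded domain whose closure lies in that region. For waves $\varphi({\bf r})e^{-i\omega t}$, Eq.~(\ref{wave}) becomes a uniformly elliptic equation $L\varphi=0$. Assume that $\omega$ is not a resonance, so that there is no nonzero solution in $H^1_0$. Replacing ${\bf v}$ by mollifications gives operators $L_j$ whose coefficients converge boundedly almost everywhere. For large $j$ they are uniformly elliptic.

We claim that $\|\varphi\|_{H^1}\le C\|L_j\varphi\|_{H^{-1}}$ on $H_0^1$ for large $j$. Otherwise there are $\varphi_j$ of unit norm with $L_j\varphi_j\to0$. A subsequence converges weakly in $H^1_0$, and strongly in $L^2$, to a solution of $L\varphi=0$, hence to zero. G\aa rding's inequality then gives $\|\varphi_j\|_{H^1}\to0$, a contradiction. By the Fredholm alternative, each solution $\varphi\in H^1$ of $L\varphi=0$ therefore has a counterpart $\varphi_j$ with $L_j\varphi_j=0$ and the same boundary values, and
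\begin{equation}
\|\varphi_j-\varphi\|_{H^1}\le C\|(L_j-L)\varphi\|_{H^{-1}}\longrightarrow0 .
\end{equation}

\section*{III. CONSTRUCTION OF\\ MEDIUM COORDINATES}

Equation~(\ref{gordon}) says that $\eta-\Phi^2g$ is the square of a timelike covector. We shall show that it is enough to find a chart in which two inequalities hold.

\begin{quote}\em
Let $g$ and $\Phi>0$ be smooth on an open set $D\subset\mathbb R^4$, and suppose that
\begin{equation}\label{hyp}
P\equiv\eta-\Phi^2g\ \mbox{ is positive definite},\qquad
n\equiv\frac1{\Phi^4\sqrt{-\det g}}>1 .
\end{equation}
Then there is a volume-preserving, locally bi-Lipschitz map $X$ of $D$ onto itself whose components are medium coordinates with these $\Phi$ and $n$.

Suppose further that $D$, $g$ and $\Phi$ are invariant under translation of $t$, and that
\begin{equation}\label{trace}
g^{ij}Q_{ij}<0,\qquad Q_{ij}\equiv P_{ij}-P_{0i}P_{0j}/P_{00}\qquad(i,j=1,2,3).
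\end{equation}
Then $X$ may be taken of the form $(t+f({\bf r}),{\bf y}({\bf r}))$, so that the medium is steady.
\end{quote}

Condition~(\ref{trace}) is automatic where $g_{00}\ge0$, since $g^{ij}$ is there negative semidefinite and nonzero. It matters only in an ergoregion.

The method of proof is convex integration.\cite{CI} We write $P$ as a sum of squares and remove them one at a time by shearing the coordinates in thin layers. The general and steady cases are treated together. In the steady case all maps have the form just displayed, and balls, compact sets and volumes refer to ${\bf r}$-space. We let ${\cal K}$ be the space of all covectors in the general case, and the space of covectors with $\xi_0=0$ in the steady case. Norms $|\cdot|$ are Euclidean.

\subsection*{A. Sums of squares}

For $x\in D$ and a matrix $F$ of unit determinant, which stands for the Jacobian matrix $DX$, put
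\begin{equation}
P(x,F)=F^{T}\eta F-\Phi^2g(x).
\end{equation}
A {\em list} for $(x,F)$ is a sequence of covectors $(W;\xi_1,\dots,\xi_p)$ such that
\begin{equation}\label{list}
P(x,F)=W^2+\xi_1^2+\dots+\xi_p^2,\qquad \xi_i\in{\cal K},\qquad g^{-1}(\xi_i,\xi_i)<0 .
\end{equation}

The identity matrix $I$ has a list at every point. In the general case, simultaneous diagonalization writes $P$ as the sum of the squares of four mutually $g$-orthogonal covectors. Three are spacelike, and the fourth serves as $W$. In the steady case take $W_\mu=P_{0\mu}/\sqrt{P_{00}}$, so that $P=W^2+Q$. Write $Q=e_1^2+e_2^2+e_3^2$ with mutually $g$-orthogonal $e_i\in{\cal K}$. The squares of the four covectors $\frac12(e_1\pm e_2\pm e_3)$ add up to $Q$, and each has squared $g$-norm $\frac14g^{ij}Q_{ij}<0$.

If $P(x,F)$ is positive definite and has a list, then nearby pairs have nearby lists. In the general case, a nearby form $\tilde P$ is obtained by applying $\tilde P^{1/2}P^{-1/2}$ to every member. In the steady case $W$ is fixed up to sign by $\tilde P_{0\mu}$, and we apply $\tilde Q^{1/2}Q^{-1/2}$ to the $\xi_i$.

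\subsection*{B. Removing one square}

Given a list, put $\xi=\xi_1$ and $h=F^T\eta F$, and let $\Pi$ be the hyperplane annihilated by $\xi$. Since $\xi$ is spacelike, $\Pi$ contains a $g$-timelike vector. By Eq.~(\ref{list}),
\begin{equation}
\Phi^2g\le h-W^2\le h .
\end{equation}
So the Lorentzian form $h$ has a positive direction in $\Pi$, and its signature there is $(+,-,-)$. The middle form has a positive direction in $\Pi$ by the first inequality and a negative plane by the second. It therefore has the same signature.

Let $b\in\Pi$ be the vector for which $h(b,\cdot)=W$ on $\Pi$, and put $\kappa=h(b,b)$. On $\Pi$ we have $\det(h-W^2)=(1-\kappa)\det h$. Equality of the signatures gives
\begin{equation}\label{kappa}
\kappa<1 .
\end{equation}
On the whole space $h(b,\cdot)=W-\alpha\xi$ for some number $\alpha$. Now consider the shears
\begin{equation}\label{shear}
F_\sigma=F\,(I+\sigma\,b\otimes\xi),
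\end{equation}
which have unit determinant because $\xi(b)=0$. Since
\begin{displaymath}
F_\sigma^T\eta F_\sigma=h+2\sigma\xi(W-\alpha\xi)+\sigma^2\kappa\xi^2,
\end{displaymath}
we obtain
\begin{gather}
P(x,F_\sigma)=(W+\sigma\xi)^2+q(\sigma)\,\xi^2+\xi_2^2+\dots+\xi_p^2,\label{key}\\
q(\sigma)=1-2\alpha\sigma-(1-\kappa)\sigma^2 .
\end{gather}
By Eq.~(\ref{kappa}), $q$ has roots $\sigma_-<0<\sigma_+$ and is positive between them. Thus $F$ lies on a segment of shears, at both ends of which the list is shorter by one.

We repeat the operation at each end with $\xi_2$, and so on. The result is a {\em tree} of segments with $p$ levels and root $F$. At its final endpoints, the {\em leaves}, $P$ is a single square. Three properties follow from the construction.

\begin{enumerate}
\item[(i)] $P\ge0$ on the whole tree.
\item[(ii)] The first $j$ levels depend only on $F,W,\xi_1,\dots,\xi_j$, and do so continuously.
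\item[(iii)] Every point of the tree has a list whose tree is part of the original one.
\end{enumerate}
For (iii), at an interior point of a segment use the list $(W+\sigma\xi;\sqrt q\,\xi,\xi_2,\dots)$. The restrictions of $h$ and $W$ to $\Pi$ do not depend on $\sigma$, so $b$ and the segment are unchanged.

\subsection*{C. A bound on the shears}

The shears will be repeated infinitely often. Since the Lorentz group is not compact, we must keep the matrices from running off to infinity.

By Eq.~(\ref{hyp}) the slices of constant $t$ are spacelike, so $\tau^\mu=g^{\mu0}$ is timelike. Suppose $P(x,F)\ge0$. For all $y$ in a small ball about zero, $\tau\pm y$ is $g$-timelike, and hence $F(\tau\pm y)$ is $\eta$-timelike. By connectedness these vectors lie in one half of the light cone. Their sum is $2F\tau$, so each has norm at most $2\sqrt2\,|F\tau|$. It follows that
\begin{equation}\label{bound}
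|F|\le C(x)\,|F\tau|\qquad\mbox{whenever }P(x,F)\ge0,
\end{equation}
with $C$ locally bounded. It is thus enough to control the single vector $F\tau$.

Choose a continuous function $R(x)$ so large that each $(x,I)$ has a tree on which $|F\tau|<R(x)$. Locally a constant will do, by (ii) and Sec.~III.A, and the constants may be joined by a partition of unity. Call $(x,F)$ {\em admissible} if $P(x,F)$ is positive definite and has a list whose entire tree obeys this bound. The admissible pairs form an open subset of $D\times SL(4,\mathbb R)$. It contains every $(x,I)$ and is bounded over compact subsets of $D$.

Let the {\em defect} $d(x,F)$ be the distance from $P(x,F)$ to the closed set of squares of covectors. We need the following fact.

\begin{quote}\em
For every admissible $(x,F)$ and every $\delta>0$, there is a finite tree of shears with root $F$, all of whose points are admissible and all of whose leaves have defect less than $\delta$.
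\end{quote}

Start with a list of length $p$ whose tree obeys $|F\tau|\le R-2\nu$ for some $\nu>0$. Choose a basis $\zeta_1,\dots,\zeta_k$ of ${\cal K}$ consisting of spacelike covectors of unit Euclidean norm with
\begin{equation}\label{tilt}
|\zeta_j(\tau)|<\frac{\nu}{8CR}.
\end{equation}
This is possible because the covectors annihilating $\tau$ are spacelike and have codimension at most one in ${\cal K}$. If one more basis element is needed, we tilt one of them slightly.

For small $\epsilon$, the form $P-\epsilon^2\sum\zeta_j^2$ has a list close to the original one. Appending $\epsilon\zeta_1,\dots,\epsilon\zeta_k$ gives a new list for $P$. By (ii), the first $p$ levels of its tree obey $|F\tau|<R-\nu$.

Follow any branch through the remaining $k\le4$ levels. As long as $|F\tau|\le R$, Eq.~(\ref{bound}) shows that the change of $F$ along a segment has the form $y\otimes\zeta_j$ with $|y|\le2CR$. By Eq.~(\ref{tilt}), $F\tau$ then changes by less than $\nu/4$ at each level. So $|F\tau|$ never reaches $R$, and the whole new tree obeys the bound.

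Now keep only the first $p$ levels. There $P$ is positive definite: the $\zeta_j$ span ${\cal K}$, and in the steady case the time component of $W$ keeps its nonzero value. By (iii), every point is admissible. The leaves have defect at most $4\epsilon^2$, which proves the statement.

\subsection*{D. Passage to the limit}

Let ${\cal Z}$ be the set of smooth, volume-preserving diffeomorphisms $X$ of $D$ onto itself such that, at every $x$, the pair $(x,DX)$ is admissible and
\begin{equation}\label{close}
|X(x)-x|<\tfrac12\min\{1,{\rm dist}(x,\partial D)\}.
\end{equation}
It contains the identity. The Appendix shows that trees can be realized by maps:

\begin{quote}\em
Given a finite tree of shears with root $F$, and $\delta>0$, there is a smooth, volume-preserving diffeomorphism $Y$, equal to the identity outside a compact subset of the unit ball, such that
\begin{equation}\label{real}
{\rm dist}(F\,DY,\ {\rm tree})<\delta,\qquad {\rm dist}(F\,DY,\ {\rm leaves})<\delta .
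\end{equation}
The first inequality holds everywhere, and the second on all but a fraction $\delta$ of the ball.
\end{quote}

Take $X\in{\cal Z}$, a compact set $K\subset D$ and $\delta>0$. At $x_0\in K$, apply this result to the tree of Sec.~III.C with root $DX(x_0)$. Let $Y_B$ be the copy of $Y$ scaled to a ball $B$ about $x_0$. Scaling does not change the values taken by $DY$, and
\begin{equation}
D(X\circ Y_B)=DX(Y_B(x))\,DY_B(x),
\end{equation}
where the first factor tends uniformly to $DX(x_0)$ as $B$ shrinks. Admissibility is an open condition. Hence, if $Y$ is accurate enough, then for all small $B$ the map $X\circ Y_B$ belongs to ${\cal Z}$ and has defect less than $\delta$ on all but a fraction $\delta$ of $B$.

By Vitali's covering theorem, finitely many disjoint balls of this kind, lying in a fixed compact neighborhood of $K$, cover all of $K$ except a set of volume $\delta$. We modify $X$ in each. Because the defect of admissible pairs is locally bounded, we conclude that arbitrarily close to $X$, in the uniform norm, there are members of ${\cal Z}$ for which $\int_Kd$ is arbitrarily small.

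Let $\bar{\cal Z}$ be the closure of ${\cal Z}$ under locally uniform convergence. It is a complete metric space, and its members obey common local Lipschitz bounds. For each $K$, the map $X\mapsto DX$ from $\bar{\cal Z}$ to $L^1(K)$ is a pointwise limit of continuous maps, namely the difference quotients. By Baire's theorem its points of continuity form a residual set. So there is an $X\in\bar{\cal Z}$ that is a point of continuity for every $K$ in an exhaustion of $D$.

Choose $X_j\in{\cal Z}$ converging to this $X$, with defects tending to zero in $L^1_{\rm loc}$. By continuity $DX_j\to DX$ in $L^1_{\rm loc}$, and a subsequence converges almost everywhere. Therefore, almost everywhere,
\begin{equation}\label{solved}
(DX)^T\eta\,DX-\Phi^2g=W^2,\qquad\det DX=1 .
\end{equation}
By Eq.~(\ref{close}), the $X_j^{-1}$ carry a given compact set into a fixed compact set. Their derivatives are bounded there, since $DX_j$ is bounded and has unit determinant. A subsequence thus converges to a locally Lipschitz inverse of $X$.

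In the coordinates $X$, Eq.~(\ref{solved}) reads $\Phi^2g=\eta-W^2$, and the value of $\det g$ at each event is unchanged. Taking determinants gives $\eta^{\mu\nu}W_\mu W_\nu=1-n^{-2}>0$. Put $u_\mu=\pm W_\mu/\sqrt{1-n^{-2}}$, with the future-pointing sign. This field is measurable and locally bounded, and we have arrived at Eq.~(\ref{gordon}).

\subsection*{E. Arbitrary spacetimes}

To obtain the result of Sec.~I.C we must produce charts satisfying Eq.~(\ref{hyp}).

On a closed box with spacelike slices, replace $x^1$ by $\int\sqrt{-\det g}\,dx^1$. This makes $\det g=-1$ and leaves the slices alone. Then pass to the coordinates $(n\epsilon^{-3}t,\epsilon{\bf r})$, in which $\sqrt{-\det g}=1/n$. With $\Phi=1$,
\begin{equation}\label{scale}
P=n^2\epsilon^{-6}dt^2-\epsilon^2|d{\bf r}|^2-g .
\end{equation}
By compactness $C\,dt^2-g$ is uniformly positive definite for large $C$. So $P$ is positive definite for small $\epsilon$, as required.

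For the global statement we use two theorems of Bernard and Suhr.\cite{BS} A globally hyperbolic field of cones lies in the interior of a wider one that is still globally hyperbolic. And for such a field, and any Riemannian metric, there is a smooth function $T$ with $dT(y)\ge\|y\|$ for all $y$ in the cones.

Choose a smooth future timelike field $\tau$, and let ${\bf r}$ be the projection along $\tau$ to the Cauchy surface, regarded as a subset of $\mathbb R^3$. Apply the second theorem to the wider cones. Since $T$ increases along $\tau$, the functions $(T,{\bf r})$ form a global chart.

Write $dT=\Lambda\vartheta$, with $\vartheta(\tau)=1$. The covector $\vartheta$ is nonnegative on the wider cones. Over a compact set it is therefore confined to a compact set of timelike covectors that does not depend on $T$. In this chart $\sqrt{-\det g}=J/\Lambda$, where $J>0$ does not depend on $T$ either. Put $\Phi^4=\Lambda/(nJ)$. Then the second part of Eq.~(\ref{hyp}) holds, and
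\begin{equation}
\Phi^{-2}P=\sqrt{nJ}\,\Lambda^{3/2}\vartheta^2-g-\sqrt{nJ/\Lambda}\;|d{\bf r}|^2 .
\end{equation}
This is positive definite once $\Lambda$ exceeds a locally bounded threshold independent of $T$. Since $\Lambda\ge\|\tau\|$, a large enough Riemannian metric ensures it. The proof of the main result is complete.

\section*{IV. THE KERR FIELD}

Let $M>0$, and put $\Sigma=r^2+a^2\cos^2\theta$ and $H=2Mr/\Sigma$. The Kerr-Schild Cartesian coordinates are $x+iy=(r+ia)e^{i\phi}\sin\theta$ and $z=r\cos\theta$. With $\ell=dr-a\sin^2\theta\,d\phi$ and $\Gamma=d\theta^2+\sin^2\theta\,d\phi^2$, we have
\begin{equation}\label{KS}
|d{\bf r}|^2=\ell^2+\Sigma\,\Gamma,\qquad g=\eta-H\,(dt+\ell)^2 .
\end{equation}
In Cartesian components $\det g=-1$ and $g^{-1}=\eta^{-1}+H(\partial_t-\partial_r)^2$. The covector $dt+\ell$ is null, so Eq.~(\ref{KS}) does not yet describe a medium.

\subsection*{A. A steady flow for every index}

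{\em For every constant $n>1$ and every $r_0>2M/3$, the region $r>r_0$ has a steady Gordon form with index $n$.} For $|a|\le M$ we may take $r_0<M$, so that the region includes the whole exterior and the future event horizon.

We use Doran's time,\cite{Doran} obtained by adding to $t$ a function $f(r)$ with
\begin{equation}
f'=\frac{\sqrt{2Mr}}{\sqrt{2Mr}+\sqrt{r^2+a^2}} .
\end{equation}
Then $g^{00}=1-f'^2(r^2+a^2)/\Sigma+H(1-f')^2=1$, while $g_{00}=1-H$ and $\det g=-1$ as before. Hence
\begin{equation}
g=dt^2-\gamma_{ij}(dx^i+B^idt)(dx^j+B^jdt),\qquad\gamma_{ij}B^iB^j=H .
\end{equation}
On $r>r_0$ the matrix $\gamma$ is bounded and has unit determinant, so it is uniformly positive definite. Now scale the coordinates as in Eq.~(\ref{scale}). As $\epsilon\to0$ we have $P_{00}\to\infty$ and $Q\to\gamma$ uniformly. Thus $P$ is positive definite for small $\epsilon$, and
\begin{equation}
g^{ij}Q_{ij}\to(B^iB^j-\gamma^{ij})\gamma_{ij}=H-3\le\frac{2M}{r_0}-3<0 .
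\end{equation}
Equations~(\ref{hyp}) and (\ref{trace}) hold with $\Phi=1$, and Sec.~III applies.

\subsection*{B. A flow at rest at infinity}

The flow just found is in motion even far from the hole. But {\em for every $r_0>0$, and every constant $n>1$ sufficiently close to $1$, the region $r>r_0$ has a steady Gordon form with}
\begin{equation}\label{lorentz}
u_0^2=1+\frac{2Mr}{(n^2-1)\,\Sigma}.
\end{equation}
For $a=0$ this is the Lorentz factor of the known Schwarzschild flow.\cite{Rosquist,LTV}

Return to Eq.~(\ref{KS}) and consider the vector field
\begin{equation}
Z=\Sigma^{-1}(\partial_t-\partial_r)+\lambda r^{-2}\partial_t,\qquad0<\lambda\le1 .
\end{equation}
It preserves the volume element $\Sigma\sin\theta\,dt\,dr\,d\theta\,d\phi$, and
\begin{equation}
{\cal L}_Z\eta=\frac{2r}\Sigma\,\Gamma+2(dt+\ell)\,d(\Sigma^{-1})-4\lambda r^{-3}dr\,dt .
\end{equation}
Take the flow of $Z$ through a small parameter $\epsilon$ as a new chart, with $\Phi=1$. Expressed in the old coordinates,
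\begin{equation}
P=H(dt+\ell)^2+\epsilon{\cal L}_Z\eta+O(\epsilon^2r^{-6}),\qquad P_{00}=H .
\end{equation}
The error terms refer to Cartesian components and are uniform on $r>r_0$.

The value of $Q$ on a spatial vector is $P(y,y)-P(\partial_t,y)^2/P_{00}$, where $y$ is any four-vector with that spatial part. Choosing $y$ so that $dt+\ell$ vanishes on it, we find
\begin{gather}
Q=\epsilon\left[\frac{2r}\Sigma\,\Gamma+\frac{4\lambda}{r^3}\,\ell\,dr\right]+O(\epsilon^2r^{-5}),\\
g^{ij}Q_{ij}=-4\epsilon\left[\frac r{\Sigma^2}+\frac{\lambda(1-H)}{r^3}\right]+O(\epsilon^2r^{-5}).
\end{gather}
Now $\ell\,dr\ge\frac12(\ell^2-a^2\Gamma)$, and $H$ is bounded. For small $\lambda$ the two brackets therefore exceed positive multiples of $r^{-3}|d{\bf r}|^2$ and $r^{-3}$, respectively. Fix such a $\lambda$ and then a small $\epsilon$. Then $P$ is positive definite and Eq.~(\ref{trace}) holds.

Finally, multiply the new time coordinate $T$ by $n$. This makes $\sqrt{-\det g}=1/n$ and adds $(n^2-1)dT^2$ to $P$, which stays positive definite. Condition~(\ref{trace}) is automatic where $H\le1$. The remaining region is bounded in space, so there it persists by continuity for $n$ near $1$. Section~III now applies. Since $g_{00}=(1-H)/n^2$, Eq.~(\ref{speed}) gives Eq.~(\ref{lorentz}).

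\subsection*{C. The flow cannot be axisymmetric}

Liberati, Tricella and Visser looked for a Gordon form that respects both symmetries of the Kerr metric.\cite{LTV} Let $t,r,\theta,\phi$ now be Boyer-Lindquist coordinates. Their ansatz amounts to taking the flat metric to be
\begin{equation}\label{ansatz}
\eta=(c\,dt+df)^2-\rho^2(d\phi+d\chi)^2-d\rho^2-dz^2,
\end{equation}
with $c>0$ constant and $f,\chi,\rho,z$ functions of $r$ and $\theta$. We allow these functions to be merely locally Lipschitz.

\begin{quote}\em
If $a\ne0$ and $P=\eta-g$ has rank at most one for all large $r$, then $P$ is there the square of a null covector. So Eq.~(\ref{ansatz}) yields no Gordon form, whether $n$ is constant or variable.
\end{quote}

Put $\beta=c^2-1$ and $\Delta=r^2-2Mr+a^2$, and let $\hat\gamma=\Sigma(dr^2/\Delta+d\theta^2)$ be the metric of the meridian plane. The Kerr metric is
\begin{equation}
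g=dt^2-(r^2+a^2)\sin^2\theta\,d\phi^2-H(dt-a\sin^2\theta\,d\phi)^2-\hat\gamma .
\end{equation}
We work at large $r$, with $\pi/4\le\theta\le\pi/3$. There $P_{tt}=\beta+H\ne0$, and the rank condition is $P_{tt}P_{\mu\nu}=P_{t\mu}P_{t\nu}$. Its $\phi\phi$, mixed and meridional components give
\begin{gather}
\rho^2=(r^2+a^2)\sin^2\theta+\frac{\beta H}{\beta+H}\,a^2\sin^4\theta,\label{rho}\\
d\chi=\frac{ca}w\,df,\qquad w\equiv(r^2+a^2)\Bigl(1+\frac\beta H\Bigr)+\beta a^2\sin^2\theta,\label{chi}\\
\hat\gamma-d\rho^2-E\,df^2=dz^2,\qquad E\equiv\frac{1-H}{\beta+H}+\frac{c^2a^2\rho^2}{w^2}.\label{mer}
\end{gather}
The exterior derivative of Eq.~(\ref{chi}), taken in the sense of distributions, gives $dw\wedge df=0$. Since $(w,\theta)$ are coordinates at large $r$, it follows that $f$ is a function of $w$ alone. The left side of Eq.~(\ref{mer}) has zero determinant, and so
\begin{equation}\label{G}
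\Bigl(\frac{df}{dw}\Bigr)^2=G\equiv
\frac{1-|\nabla\rho|^2}{E\left[(\nabla\rho\cdot\nabla w)^2+|\nabla w|^2(1-|\nabla\rho|^2)\right]},
\end{equation}
where the products are taken with $\hat\gamma$. The explicit function $G$ must therefore be constant on the level curves of $w$.

For $\rho_0=\sqrt{r^2+a^2}\,\sin\theta$ we have exactly
\begin{equation}\label{rho0}
1-|\nabla\rho_0|^2=\frac{Hr^2\sin^2\theta}{r^2+a^2}.
\end{equation}
If $\beta=0$, then $\rho=\rho_0$ and $w=r^2+a^2$, and Eq.~(\ref{G}) gives $df=\pm(2Mr/\Delta)\,dr$. Hence $P=H(dt-a\sin^2\theta\,d\phi\pm\Sigma\,dr/\Delta)^2$, the square of a principal null covector.

If $\beta\ne0$, Eqs.~(\ref{rho}) and (\ref{chi}) give the expansions
\begin{gather}
\rho=\rho_0+\frac{Ma^2\sin^3\theta}{r^2}+O(r^{-3}),\\
w=\frac\beta{2M}\left[r^3+a^2r(1+\cos^2\theta)\right]+r^2+O(1),
\end{gather}
which may be differentiated term by term. The second term of $\rho$ contributes $2Ma^2r^{-3}\sin^2\theta\,(5\cos^2\theta-2)+O(r^{-4})$ to $|\nabla\rho|^2$.

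Put $\varepsilon=a^2\cos^2\theta/r^2$. Write $A\simeq B$ when $A/B=1+c_1/r+c_2/r^2+O(r^{-3})$, with $c_1$ and $c_2$ independent of $\theta$. With the help of Eq.~(\ref{rho0}) we find $E\simeq1/\beta$ and
\begin{gather}
w\simeq\frac{\beta r^3}{2M}(1+\varepsilon),\qquad
1-|\nabla\rho|^2\simeq\frac{2M\sin^2\theta}r(1-6\varepsilon),\\
\nabla\rho\cdot\nabla w=\frac{\Delta\rho_rw_r+\rho_\theta w_\theta}\Sigma
\simeq\frac{3\beta r^2\sin\theta}{2M}\left(1+\tfrac13\varepsilon-\tfrac23\varepsilon-\varepsilon\right).
\end{gather}
The three corrections in the last line come from $w_r$, from $\rho_\theta w_\theta$ and from $\Sigma$. In the bracket of Eq.~(\ref{G}), the ratio of the second term to the first is $2M/r+{\rm const}/r^2+O(r^{-3})$, so the second term may be dropped under $\simeq$. Thus
\begin{equation}
G\simeq\frac{8M^3}{9\beta r^5}\left(1-\tfrac{10}3\varepsilon\right),\qquad
G^3w^5\simeq{\rm const}\times(1-5\varepsilon),
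\end{equation}
with a nonzero constant.

Along a level curve of $w$, from $\theta=\pi/4$ to $\theta=\pi/3$, the radius changes by only $O(1/r)$. The relative change of $G^3w^5$ is therefore $5a^2/(4r^2)+O(r^{-3})$, which is not zero for large $r$. This contradicts the constancy of $G$ and excludes $\beta\ne0$.\cite{slices}

\section*{V. SUMMARY}

The scalar index of refraction for massive particles is not confined to static, isotropic fields. Every smooth metric can be brought to the form of Eq.~(\ref{gordon}) locally, and globally under the hypotheses of Sec.~I.C. The Klein-Gordon equation is then exactly the wave equation of a moving isotropic medium, Eq.~(\ref{wave}). In the rest frame of that medium, the index of Eq.~(\ref{index}) governs the wavelength, the phase and group speeds and the optical action. One may take $n$ constant, and locally $\Phi=1$, in which case the whole gravitational field resides in the flow. The Kerr metric has steady Gordon forms of this kind, but none that is also axisymmetric.

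The representation has its limits. The medium is far from unique, and its flow is not required to obey any equation of fluid mechanics. The velocity is obtained by a limiting process rather than by a formula. Since it need not be differentiable, we make no claim for the Newtonian form of the ray equation used in Ref.~\cite{EAGN}. We have also left open whether the Kerr metric admits a smooth medium with variable $\Phi$, or a smooth one with fewer symmetries.

\section*{APPENDIX: PROOF OF EQ.~(\ref{real})}

We begin with a single segment, $F(I+\sigma b\otimes\xi)$ for $\sigma_-\le\sigma\le\sigma_+$, where $\xi(b)=0$. Since $\sigma_-<0<\sigma_+$, there is a smooth periodic function with mean zero and values in $[\sigma_-,\sigma_+]$ that equals $\sigma_-$ or $\sigma_+$ except on short intervals. Write it as $\Psi''$, with $\Psi$ periodic. Let $\chi$ be a smooth cutoff, with $0\le\chi\le1$, compactly supported in the unit ball and equal to $1$ on a slightly smaller ball. Choose a vector $e$ with $\xi(e)=1$. For large $k$ put
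\begin{equation}
Z^\mu=k^{-2}\,\partial_\nu\left[(b^\mu e^\nu-e^\mu b^\nu)\,\chi\,\Psi(k\,\xi\cdot x)\right].
\end{equation}
This field has zero divergence, by antisymmetry. In the steady case it is independent of $t$. Differentiation gives
\begin{equation}
Z=O(k^{-1}),\qquad\xi(Z)=O(k^{-2}),\qquad DZ=\chi\Psi''\,b\otimes\xi+O(k^{-1}).
\end{equation}

Let $Y_1$ be the flow of $Z$ through unit parameter. It is a volume-preserving diffeomorphism with the required support. Along each flow line, both $x$ and the phase $k\,\xi\cdot x$ change by $O(k^{-1})$, so $DZ$ is constant to that order. Since $(b\otimes\xi)^2=0$, integration gives
\begin{equation}
DY_1=I+\chi\Psi''\,b\otimes\xi+O(k^{-1}).
\end{equation}
Thus $F\,DY_1$ is everywhere within $O(k^{-1})$ of the segment. It is within $O(k^{-1})$ of the endpoints $F_\pm$ on two disjoint open sets $U_\pm$, which together fill as much of the ball as we wish. This settles trees with one level.

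For a taller tree we use induction. First choose maps $Y_\pm$ for the subtrees rooted at $F_\pm$, with tolerance $\delta/3$. Their derivatives are bounded. So we may next choose $Y_1$ such that $F\,DY_1$ is within $\delta$ of the first segment, $U_+\cup U_-$ omits less than a fraction $\delta/3$ of the ball, and
\begin{equation}\label{acc}
|F\,DY_1-F_\pm|\,\sup|DY_\pm|<\delta/3\qquad\mbox{on }U_\pm .
\end{equation}
Fill $U_+$ and $U_-$ with finitely many disjoint balls, omitting at most a further fraction $\delta/3$. Let $Y_2$ be the scaled copy of $Y_\pm$ in each ball of $U_\pm$, and the identity elsewhere. Put $Y=Y_1\circ Y_2$.

Outside the small balls, $F\,DY=F\,DY_1$. Each small ball is mapped to itself by $Y_2$, so by Eq.~(\ref{acc}) $F\,DY$ differs there from $F_\pm DY_2$ by less than $\delta/3$. Both parts of Eq.~(\ref{real}) follow.

\end{document}
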